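# Corrections to scaling of the critical Binder cumulant in two-dimensional anisotropic Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size dependence of the critical Binder cumulant is determined rigorously for Ising models on square lattices with horizontal, vertical and one diagonal coupling, one of which may be antiferromagnetic. For a periodic lattice of $L^2$ sites we prove $U=U^*(\tau)(1-2B/\chi_L)+O(L^{-2+\varepsilon})$. Here $U^*$ is a universal function of an explicit effective shape $\tau$, the susceptibility $\chi_L$ is of order $L^{7/4}$, and the constant $B$ depends on the couplings but not on the shape.

## 1. Introduction

The Binder cumulant $U$ [1] is a standard tool for locating a continuous phase transition and assigning it to a universality class. Both uses rest on extrapolating data for finite lattices. One therefore needs the critical value $U^*$ and the law by which it is approached.

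The critical value depends on shape and anisotropy. Kamieniarz and Blöte [2] computed it for rectangles. Following the analysis of Chen and Dohm [3], Selke and Shchur [4] found in simulations that a diagonal coupling gives values which no rectangle of the isotropic model reproduces. They made no quantitative finite-size analysis, since the form of the corrections was not established. Later work treated competing couplings [5] and accounted for the anisotropy by a shear of the system [6, 7].

For the isotropic model, Di Francesco, Saleur and Zuber [8] obtained the spin correlations on a torus, and thus $U^*$, from conformal field theory; see also [9]. Bayraktaroglu and Izyurov [10] proved convergence to these correlations on the isotropic square lattice. Renormalisation group arguments and fits suggest a correction of order $L^{-7/4}$, caused by the regular part of the free energy [2, 9, 11]. To our knowledge, no rate of convergence of $U$ has been proved, even for isotropic couplings.

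In this Letter we prove this correction law, identify its amplitude, and bound the remainder by $L^{-2+\varepsilon}$. The result covers the models simulated in [4, 5] and arbitrary periodic shapes. The proof uses spinors branching at the spins, as in [12, 10]. It compares determinants across an annulus, in the spirit of Palmer's $\tau$-functions [13], and uses the weighted compactness arguments familiar from gluing constructions in geometric analysis. The theorem of [10] serves to identify the limits.

## 2. Results

The Hamiltonian is
$$
\mathcal H=-\sum_{x,y}S_{x,y}\,(J_1S_{x+1,y}+J_2S_{x,y+1}+J_3S_{x+1,y+1}),\tag{1}
$$
where $(J_1,J_2,J_3)=(J_h,J_v,J_d)$. We assume only $J_j+J_k>0$ for $j\ne k$. Put $K_j=J_j/k_BT_c$. The transition temperature [14] is fixed by
$$
y_1y_2+y_2y_3+y_3y_1=1,\qquad y_j=e^{-2K_j}=\tan(\alpha_j/2).\tag{2}
$$
Equivalently, $\alpha_1+\alpha_2+\alpha_3=\pi$. We draw the sites as the lattice $\Lambda=\mathbb Ze_1+\mathbb Ze_2\subset\mathbb C$, with cells of unit area and
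$$
\frac{e_2}{e_1}=\frac{\sin\alpha_2}{\sin\alpha_1}\,e^{i(\pi-\alpha_3)}.\tag{3}
$$
In each elementary triangle the angle $\alpha_j$ then lies opposite the bond $J_j$.

The spins live on a torus $\Lambda/\Omega$ with $L^2$ sites and period lattice $\Omega=\omega(\mathbb Z+\tau\mathbb Z)$. For an $L_h\times L_v$ system, $\tau=L_ve_2/(L_he_1)$. With $M=\sum_xS_x$, set
$$
\chi_L=\langle M^2\rangle/L^2,\qquad U=1-\langle M^4\rangle/(3\langle M^2\rangle^2).
$$

Let $\vartheta_\nu$ be the Jacobi theta functions of modulus $\tau$, and let $E(z)=\omega\vartheta_1(z/\omega)/\vartheta_1'(0)$. For $X=\{z_1,\dots,z_{2n}\}$ the correlations of [8], normalised as in [9], are $W=\sum_{\nu=1}^4W_\nu$, where
$$
W_\nu(X)=\frac{1}{\sum_{\nu'}|\vartheta_{\nu'}(0)|}\Bigg[2^{-n}\!\!\sum_{\substack{\epsilon_j=\pm1\\ \sum\epsilon_j=0}}\Big|\vartheta_\nu\Big(\frac{\sum\epsilon_jz_j}{2\omega}\Big)\Big|^2\prod_{j<k}|E(z_j-z_k)|^{\epsilon_j\epsilon_k/2}\Bigg]^{1/2}.\tag{4}
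$$
Let $I_{2n}(\tau)$ be the integral of $W$ over all $2n$ points on the torus of unit area, and put $U^*(\tau)=1-I_4/(3I_2^2)$. Finally, let $\bar g(x)$ be the mean of $|x+u-u'|^{-1/4}$ over $u,u'$ in the unit cell of $\Lambda$ centred at $0$.

**Theorem.** *Fix the couplings and $\varepsilon>0$. Let $T=T_c$ and $L\to\infty$, with $\tau$ in a compact subset of the upper half-plane. The limit $g(x)=\lim\langle S_0S_x\rangle$ exists, does not depend on the shape, and satisfies*
$$
g(x)=A|x|^{-1/4}\big(1+O(|x|^{-2+\varepsilon})\big)\tag{5}
$$
*with $A>0$. Define $B=\sum_{x\in\Lambda}(g(x)-A\bar g(x))$ and $m_{2n}=A^nI_{2n}(\tau)L^{15n/4}$. Then*
$$
\begin{aligned}
\langle M^2\rangle&=m_2+BL^2+O(L^{7/4+\varepsilon}),\\
\langle M^4\rangle&=m_4+6BL^2m_2+O(L^{11/2+\varepsilon}).
\end{aligned}\tag{6}
$$
*Consequently*
$$
U=U^*(\tau)\Big(1-\frac{2B}{A\,I_2(\tau)}\,L^{-7/4}\Big)+O(L^{-2+\varepsilon}).\tag{7}
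$$

In (7) one may replace $AI_2L^{7/4}$ by $\chi_L$. The terms containing $B$ cancel in $\langle M^4\rangle-3\langle M^2\rangle^2$, so the whole correction comes from the denominator of $U$. Its shape dependence, $U^*/I_2$, is universal. The combination $U\chi_L^2/(\chi_L-B)^2$ converges with error $O(L^{-2+\varepsilon})$.

### 2.1. Diagonal anisotropy matrix

For $J_d=0$, equation (3) gives $\tau=i(L_v/L_h)\sinh2K_1$. This proves the scale transformation proposed in [2] and tested in [4].

The constant $B$ is the finite part of the divergent sum $\sum_xg(x)$, known as the constant background of the bulk susceptibility. For $J_h=J_v$ it has been evaluated numerically as $-0.104133$ [15]. The published values $A=0.70338$ [16], $I_2(i)=1.55243$ [9] and $U^*(i)=0.61069$ [2] then turn (7) into $U\approx0.61069+0.1165\,L^{-7/4}$. We do not prove that $B\ne0$; this rests on the numerical evaluation. The theorem holds whatever the value of $B$.

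### 2.2. Nondiagonal anisotropy matrix

For $J_h=J_v=J$, $J_d>-J$ and an $L\times L$ lattice,
$$
\tau=-\tanh2K_3+i/\cosh2K_3 .
$$
The curves of [4, 5] are therefore the restriction of the single function $U^*$ to the unit circle. Since $U^*(-\bar\tau)=U^*(\tau)$, couplings with opposite values of $J_d/k_BT_c$ have the same critical cumulant. This proves the symmetry proposed by Kastening [6]. The correction amplitudes of the two models are given by (7), each with its own $B/A$.

## 3. Proof

Below, $\varepsilon>0$ is arbitrarily small and may change from line to line. The symbol $\lesssim$ hides constants depending only on the couplings, the set of shapes and $\varepsilon$. We write $c_*$ and $d_0$ for small and large constants of this kind.

### 3.1. Fermionic representation

The triangles $v$ of $\Lambda$ are the vertices of a honeycomb lattice. Let $s_{vw}=\pm1$ be signs on its edges, and let $X(s)$ be the set of sites around which their product is $-1$. We call these sites *branch points*. Up to gauge transformations, each even set $X$ on the torus arises from four sign fields, its *sectors*. The class of $s\equiv1$ is called trivial. Define
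$$
Z_s=\sum_{\mathcal C}(-1)^{k(\mathcal C)}\prod_{e\in\mathcal C}s_ey_e ,
$$
where $\mathcal C$ runs over families of disjoint loops and $k(\mathcal C)$ counts the noncontractible loops. Summing over sectors retains exactly the families that are null-homologous modulo 2. These are the domain walls, and they have even $k$. Hence
$$
\langle S_X\rangle=\sum_{X(s)=X}Z_s/Z,\qquad Z=\sum_{X(s)=\emptyset}Z_s,\qquad S_X=\prod_{x\in X}S_x.\tag{8}
$$

We use the following result of [10] (for $n=0$, of [17]). Let $J_h=J_v$ and $J_d=0$, and let lattices of mesh $\delta\to0$ approximate a torus with $2n$ distinct marked points. Then, in each sector,
$$
\delta^{-n/4}Z_s/Z\longrightarrow A_0^{\,n}W_s(X),\tag{9}
$$
with an absolute constant $A_0$. Here $W_s$ is the function $W_\nu$ of that sector. Sectors are labelled by the products of signs along the sides of a period parallelogram containing $X$, and $(+,+)$ corresponds to $\nu=1$. In [10], $Z_s/Z$ appears, up to a sign convention, as the correlation of $S_X$ with $\mu^{(p,q)}$.

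For adjacent triangles, let $n_{vw}\in\mathbb C$ be the unit normal of their common side pointing into $w$. Let $p_{vw}$ be the length of that side divided by the perimeter. On complex functions define the real-linear operator
$$
\mathcal DF(v)=F(v)-\sum_{w\sim v}s_{vw}p_{vw}\big(F(w)+\bar n_{vw}\overline{F(w)}\big).\tag{10}
$$
We call such functions *sections*, and use the same word for continuum functions with the monodromy of $s$.

Put $\{F,F'\}=\sum_v\operatorname{Im}(\bar FF')$. Since $n_{wv}=-n_{vw}$,
$$
\{F,\mathcal DF'\}=\{\mathcal DF,F'\}\tag{11}
$$
whenever one of the two sections has finite support. For a real, finitely supported $\xi$, collecting terms by edges gives
$$
\begin{aligned}
\sum_v\xi_v\operatorname{Re}(\bar F_v\,\mathcal DF_v)=\sum_{vw}p_{vw}\Big(&\tfrac12(\xi_v+\xi_w)|F_w-F_v|^2\\
&+(\xi_w-\xi_v)\big[\operatorname{Re}(n_{vw}F_vF_w)+\tfrac12(|F_w|^2-|F_v|^2)\big]\Big).
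\end{aligned}\tag{12}
$$
Each edge is written here in a gauge with $s_{vw}=1$. For $\xi\equiv1$ the right side is the energy $\mathcal E(F)=\sum p_{vw}|F_w-F_v|^2\ge0$. This positivity holds for competing couplings too.

For $o\in\Lambda/2$, the map $F(v)\mapsto iF(2o-v)$ intertwines the operators of $s$ and of its point reflection about $o$.

**Lemma 1.** *We have $\det\mathcal D=Z_s^2$ and $Z_s\ge0$, with equality exactly for trivial $s$.*

*Proof.* Write $\mathcal D=1-\mathcal T$. The term of $w$ in $\mathcal TF(v)$ is $2p_{vw}s_{vw}$ times the projection of $F(w)$ on $\mathbb R\eta_{vw}$, where $\eta_{vw}^2=\bar n_{vw}$. So $\mathcal T$ factors through one real variable per oriented edge. Reversing the factors gives the matrix with entries
$$
2s_{vw}(p_{vw}p_{wu})^{1/2}\operatorname{Re}(\bar\eta_{vw}\eta_{wu}).
$$
These vanish for $u=v$. Otherwise the edges have types $j\ne k$, and $n_{wu}=n_{vw}e^{i\theta}$ with $\theta=\pm\alpha_l$, where $l$ is the third type. The half-angle formulas give $4p_jp_k\cos^2(\alpha_l/2)=1-2p_l=y_jy_k$. The entry is therefore $s_{vw}(y_jy_k)^{1/2}e^{i\theta/2}\eta_{wu}/\eta_{vw}$.

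Up to a diagonal similarity, this is the Kac–Ward matrix of the honeycomb lattice drawn with edge directions $n_{vw}$. On a flat torus the Kac–Ward determinant is the square of the loop sum in which a loop of total turning angle $\Theta$ has sign $-e^{i\Theta/2}$ [18, §3.1]. That sum is $Z_s$.

Replacing $y$ by $ty$ replaces $\mathcal D$ by $1-t+t\mathcal D$, which is invertible for $0\le t<1$ by (12). Thus $Z_s\ge0$ by continuity from $t=0$. By (10) and (12), the kernel of $\mathcal D$ consists of the sections with $\mathcal E=0$. Nonzero ones exist exactly for trivial $s$. ∎

### 3.2. Smooth solutions

Place $v$ at the centre of mass $z_v$ of the boundary of its triangle. Let $\iota_v=\pm1$ distinguish the two sublattices. For $\iota_v=1$ denote the three vectors $z_w-z_v$ by $\delta_j$. Each is twice the vector from $z_v$ to the midpoint of a side. The choice of $z_v$ and the divergence theorem give
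$$
\sum p\delta=\sum pn=\sum pn\delta=0,\qquad \sum pn\bar\delta=b:=2/\text{perimeter}.\tag{13}
$$
For smooth $f$ it follows that
$$
\mathcal Df=-b\,\overline{\bar\partial f}+O(\nabla^2f),\qquad \mathcal D(\iota f)=2\iota f+O(\nabla f).
$$
Put $\mu=\sum p\delta^2$ and $\mu'=\sum pn\delta^2$. For holomorphic $f$, the second-order terms of $\mathcal Df$ are $-\frac12\mu f''-\frac12\iota\,\overline{\mu'f''}$. They are removed by the lift
$$
\mathcal Lf=f-\frac{\bar\mu}{2b}\,\overline{f'}+\frac{\iota}{4}\,\overline{\mu'f''}.\tag{14}
$$
Thus $\mathcal D\mathcal Lf=O(R^{-3}\sup|f|)$ at the centre of a disc of radius $R\ge d_0$ in which $f$ is holomorphic. Within a fixed distance of a branch point we set $\mathcal Lf=0$.

A *cutoff at scale $R$* about $o$ is $\xi=\xi_1((z-o)/R)$, where $\xi_1$ is a fixed smooth function equal to $1$ for $|z|\le3$ and to $0$ for $|z|\ge4$. Put $C=[\mathcal D,\xi]$. If $f,\tilde f$ are holomorphic sections bounded by $1$ on $2.5R\le|z-o|\le4.5R$, then
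$$
\{\mathcal Lf,C\mathcal L\tilde f\}=-2\pi b\operatorname{Im}\operatorname{Res}(f\tilde f)+O(1/R),\tag{15}
$$
where $\operatorname{Res}=(2\pi i)^{-1}\oint dz$ around the annulus.

To see this, note that both sides are symmetric in $f,\tilde f$, so we may take $\tilde f=f$. From (10),
$$
\{F,CF\}=2\sum_{vw}p_{vw}(\xi_w-\xi_v)\operatorname{Im}(n_{vw}F_vF_w-\bar F_vF_w).
$$
Insert $F=\mathcal Lf$, expand about the edge midpoints, and use (13) and the midpoint rule. Up to $O(1/R)$ the result is
$$
2\operatorname{Im}\int\Big(b\,\bar\partial\xi\,f^2-2\operatorname{Re}(\mu\,\partial\xi\,\bar ff')-\big(\textstyle\sum p|\delta|^2\big)\,\bar\partial\xi\,\partial|f|^2\Big).
$$
The second term is real. The imaginary part of the third is a multiple of the Jacobian of $\xi$ and $|f|^2$, and integrates to zero. The first gives (15). The same formula gives (15) with error $o(R)$ for sections that converge uniformly to $f,\tilde f$ after rescaling.

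We regard a real-linear kernel as a tensor in $\mathbb C\otimes_{\mathbb R}\mathbb C$, with $a\otimes a'$ acting as $\eta\mapsto a\operatorname{Im}(\bar a'\eta)$. By (11), the kernel of $\mathcal D^{-1}$ is antisymmetric under the exchange of its two variables and tensor factors. It therefore solves the same equation in each variable.

Consider $s\equiv1$ in the plane. By (12), the symbol of $\mathcal D$ is invertible at momenta $k\ne0$. Near $k=0$, split it into uniform and staggered components. The diagonal blocks are an elliptic linear symbol plus $O(k^2)$, and $2+O(k)$. The other blocks are $O(k)$. Fourier inversion then gives a Green function $\Phi$ with an expansion in smooth homogeneous terms of degrees $-1,-2,\dots$. We claim that
$$
\Phi(v,w)=(\mathcal L\otimes\mathcal L)\varphi+O(|z_v-z_w|^{-3}),\qquad \varphi(z,z')\eta=-\frac{\bar\eta}{2\pi b\,(z-z')}.\tag{16}
$$
The leading term is the fundamental solution of $-b\overline{\bar\partial f}$, with two vertices per unit area. The equation in $v$ forces the part of degree $-2$ of the difference in (16) to be holomorphic in $z_v$ and independent of $\iota_v$. So it acts as $(c_+\bar\eta+c_-\eta)/(z_v-z_w)^2$. Antisymmetry gives $c_\pm=0$, which proves (16).

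In a disc without branch points,
$$
\xi F=\Phi\,CF+\Phi\,\xi\,\mathcal DF.\tag{17}
$$
By (16), near the centre the first term is a Cauchy integral up to $O(\sup|F|/R)$. The second is $O(R\sup|\mathcal DF|)$. This gives a *compactness principle*: if $R\to\infty$, $F=O(1)$ and $\mathcal DF=o(1/R)$ on a region of size $R$, then a subsequence converges locally uniformly, after rescaling, to a holomorphic section.

### 3.3. Branch points

Put $\rho(v)=1+\operatorname{dist}(z_v,X)$, or $\rho\equiv L$ if $X=\emptyset$. Let $\|F\|_t=\sup|F|\rho^{-t}$.

First take the plane with $X=\{0\}$. The reflection $F(v)\mapsto iF(e^{i\pi}v)$ is an involution on sections and commutes with $\mathcal D$ and $\mathcal L$. The power $z^m$ is even for $m\in-\frac12+2\mathbb Z$ and odd for $m\in\frac12+2\mathbb Z$.

**Lemma 2.** *Let $F$ be even or odd, and put $q=-\frac52+\varepsilon$ or $q=-\frac32+\varepsilon$, respectively. Suppose that $\|F\|_t<\infty$ for some $t<\frac12$ and that $\|\mathcal DF\|_{q-1}<\infty$. Then $\|F-\mathcal L(cz^{-1/2})\|_q<\infty$ for some $c\in\mathbb C$, with $c=0$ in the odd case.*

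*The solutions of $\mathcal DF=0$ with $\|F\|_t<\infty$ for some $t<\frac12$ form a real space $\mathcal N$ of dimension at most one. Its nonzero elements are even and have real $c\ne0$.*

*Proof.* We may assume $t>-\frac12$. In the even case put $H=\mathcal L(c'z^{-1/2})$, so that $\mathcal DH=O(\rho^{-7/2})$. For a cutoff at scale $R$,
$$
\{H,CF\}=\{\mathcal DH,\xi F\}-\{\xi H,\mathcal DF\}.
$$
Both sums converge absolutely as $R\to\infty$. By (15), after subtracting a suitable $\mathcal L(cz^{-1/2})$ from $F$, the limit vanishes for every $c'$.

Suppose now, for either parity, that $\|F\|_q=\infty$. Fix $t'\in(t,\frac12)$ and put $\sigma_j=\rho^q+\rho^{t'}/j$. The maximum of $|F|/\sigma_j$ tends to infinity with $j$. It is attained at a vertex $v_j$ with $R_j=\rho(v_j)\to\infty$. Divide $F$ by $|F(v_j)|$ and rescale by $R_j$. By compactness we obtain a holomorphic section $f\ne0$ of the same parity, with $|f|\le\max(|z|^q,|z|^{t'})$.

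In the odd case no Laurent term obeys this bound. In the even case $f$ is a multiple of $z^{-1/2}$. Estimating the tails of the two sums at $R=R_j$ gives
$$
|\{H,CF\}|\lesssim|F(v_j)|R_j^{-3/2}+R_j^{q+1/2}=o\big(|F(v_j)|R_j^{1/2}\big).
$$
By (15), $f=0$. This contradiction proves the first claim.

For $F\in\mathcal N$, apply this claim to the even and odd parts. Since $\{F,CF\}=0$, equation (15) gives $\operatorname{Im}c^2=0$. Letting $R\to\infty$ in (12) gives $\mathcal E(F)=\pi b\operatorname{Re}c^2$. So $c$ is real. If $c=0$, then $\mathcal E(F)=0$ and $F=0$. ∎

Choose a reflection-invariant real linear functional $\lambda$ that depends on finitely many values and is injective on $\mathcal N$. Write $\lambda_x$ for its translate to a branch point $x$.

On a torus, the *separation* of $X$ is the minimum of the shortest period and the distances between points of $X$. Call $s$ *admissible* if it is nontrivial, $|X|\le4$, and the separation is at least $d_0$.

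**Lemma 3.** *Let $0<\kappa<\frac12$. For admissible $s$, and also for finitely supported $F$ in the plane with $X=\{0\}$,*
$$
\|F\|_\kappa\lesssim\|\mathcal DF\|_{\kappa-1}+\sum_{x\in X}|\lambda_x(F)|.\tag{18}
$$

*Proof.* Otherwise there is a sequence with $\|F_j\|_\kappa=1$ whose right sides tend to zero, either in the plane or on tori whose separations tend to infinity. Let the norm be attained at $v_j$, and put $R_j=\rho(v_j)$.

If $R_j$ stays bounded, a subsequence converges to a nonzero element of $\mathcal N$ annihilated by $\lambda$. This is impossible.

If $R_j\to\infty$, rescale by $R_j$ about $v_j$ and divide by $R_j^\kappa$. A limit $f\ne0$ is holomorphic on a plane or a torus, outside a finite set $X_\infty$. If $X\neq\emptyset$, then $X_\infty\ne\emptyset$ and $|f|\le\operatorname{dist}(\cdot,X_\infty)^\kappa$. So $f^2$ is single-valued, extends holomorphically, has a zero, and grows more slowly than $|z|$. Thus $f=0$. If $X=\emptyset$, then $f^2$ is constant on a torus, and the nontrivial monodromy again forces $f=0$. ∎

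**Lemma 4.** *In the plane with $X=\{0\}$ there are solutions of $\mathcal DF=0$ of the form*
$$
P=\mathcal L(z^{-1/2})+O(\rho^{-5/2+\varepsilon}),\qquad P_a=\mathcal L(az^{1/2})+O(|a|\rho^{-3/2+\varepsilon})\quad(a\in\mathbb C).
$$

*Proof.* Take $\kappa=\frac14$ and let $J=O(\rho^{-5/2})$ be a section. By (18), the functional $F\mapsto\{F,J\}$ on finitely supported sections is bounded in terms of $(\mathcal DF,\lambda(F))$. The Hahn–Banach theorem and (11) give a section $H$ and a real $t$ with
$$
\sum\rho^{-3/4}|H|<\infty,\qquad \mathcal DH=J-t\lambda^\sharp .
$$
Here $\lambda^\sharp$ is the finitely supported even section representing $\lambda$. Equation (17), on discs of radius comparable to $\rho$, gives $H=O(\rho^{-5/4})$.

For $J=\mathcal D\mathcal L(az^{1/2})$, take the odd part of $H$. It solves $\mathcal DH=J$, and Lemma 2 shows that $P_a=\mathcal L(az^{1/2})-H$ has the stated form.

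For $J=\mathcal D\mathcal L(cz^{-1/2})$, a nontrivial real combination of the cases $c=1$ and $c=i$ has $t=0$. Then $\mathcal L(cz^{-1/2})-H$ is a nonzero element of $\mathcal N$. Lemma 2 shows that $c$ is real and gives the error term. ∎

We normalise $\lambda(P)=1$.

### 3.4. The Green function

For admissible $s$ let $G=\mathcal D^{-1}$. Its continuum counterpart $\psi$ is defined as follows. The section $\psi(\cdot,z')\eta$ is holomorphic apart from the pole of $\varphi(\cdot,z')\eta$. At each $x\in X$ it has the form
$$
c_x(z-x)^{-1/2}+O(|z-x|^{1/2}),\qquad c_x\in\mathbb R.
$$
There is at most one such section, by the argument of [10]. The square of the difference of two of them is elliptic with nonnegative residues, hence constant, and the monodromy makes it zero. Note that $b\psi$ does not depend on the couplings.

Let $\xi_w$ be a cutoff about $w$ at scale $c_*\rho(w)$.

**Lemma 5.** *The kernel $\psi$ exists, is antisymmetric, and depends continuously on the periods and branch points. Let the separation be at least $d\ge d_0$, let $\rho(v),\rho(w)\gtrsim d$, and put $\zeta=(\rho(v)\rho(w)/d^2)^\varepsilon$. Then $|\psi-\xi_w\varphi|\lesssim\zeta/d$ at $(z_v,z_w)$, and*
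$$
G-\xi_w\Phi=(\mathcal L\otimes\mathcal L)\psi-\xi_w(\mathcal L\otimes\mathcal L)\varphi+O(\zeta d^{-3+\varepsilon}).\tag{19}
$$
*Near the diagonal the right side is read as the lift of $\psi-\varphi$. Moreover, $G(v,w)=O(1)$ if $\rho(v)$ and $\rho(w)$ are bounded.*

*Proof.* **A priori bound.** Let $|\eta|=1$ and $F=(G-\xi_w\Phi)(\cdot,w)\eta$. Then $\mathcal DF=O(\rho(w)^{-2})$, supported in an annulus of size $\rho(w)$ about $w$. Write
$$
F=\sum_xc_x\,\xi_x\,P(\cdot-x)+F',\qquad c_x=\lambda_x(F),
$$
with cutoffs $\xi_x$ at scale $c_*d$. Put $c=\max|c_x|$. Since $\lambda_x(F')=0$, Lemma 3 with $\kappa=\varepsilon$ gives
$$
\|F'\|_\varepsilon\lesssim\rho(w)^{-1-\varepsilon}+c\,d^{-1/2-\varepsilon}.
$$
The energy is positive definite on any fixed connected neighbourhood of a branch point. Hence (12) gives
$$
c^2\lesssim\mathcal E(F)\lesssim\sup_{\operatorname{supp}\mathcal DF}|F|\lesssim d^{-1}+c\,d^{-1/2}(\rho(w)/d)^\varepsilon .
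$$
Thus $c\lesssim d^{-1/2}(\rho(w)/d)^\varepsilon$, and for all $u$,
$$
|(G-\xi_w\Phi)(u,w)|\lesssim\frac1d\Big(\frac{\rho(w)}d\Big)^{\varepsilon}\Big[\Big(\frac{\rho(u)}d\Big)^{-1/2}+\Big(\frac{\rho(u)}d\Big)^{\varepsilon}\Big].\tag{20}
$$
If $\rho(w)$ is bounded, use $F=G(\cdot,w)\eta$ and $d=d_0$. The same steps give $\|F'\|_\varepsilon\lesssim1+c$ and $c^2\lesssim1+c$, which proves the last claim.

**The continuum kernel.** Approximate given continuum data by lattices of vanishing mesh. Compactness and the decomposition of $F$ produce limits with the properties defining $\psi$. So $\psi$ exists, is antisymmetric, and obeys the analogue of (20). Montel's theorem and uniqueness give continuity in the data.

**The error.** Apply $\mathcal L$ to the second variable of $\psi$ and evaluate at $w$ on $\eta$. This gives a holomorphic section $f$ of the first variable. Put $\zeta_w=(\rho(w)/d)^\varepsilon$. By Cauchy's estimates, near $x\in X$,
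$$
f=c(z-x)^{-1/2}+a(z-x)^{1/2}+O(\zeta_wd^{-5/2}|z-x|^{3/2}),
$$
with $c$ real, $|c|\lesssim\zeta_wd^{-1/2}$ and $|a|\lesssim\zeta_wd^{-3/2}$.

Modify $\mathcal Lf$ in two ways. Using $\xi_w$, replace the lifted pole by $\Phi(\cdot,w)\eta$. Using $\xi_x$, replace the lifts of the first two terms above by $cP+P_a$. Call the result $\tilde F$, and let $J$ be $\mathcal D\tilde F$ minus the point source $\eta$ at $w$. By (14), (16) and Lemma 4,
$$
|J|\lesssim\zeta_w\times\begin{cases}d^{-5/2}\rho^{-3/2}+d^{-4+\varepsilon},&\rho\le d,\\ d^{-1}\rho^{-3}(\rho/d)^\varepsilon,&\rho>d.\end{cases}
$$
Now $\tilde F(v)-G(v,w)\eta=\sum_uG(v,u)J(u)$. By antisymmetry, $G(v,u)$ is bounded by (20) with source $v$. The region $\rho\le d$ contributes $O(\zeta d^{-3}\log d+\zeta d^{-3+\varepsilon})$, and the region $\rho>d$ contributes $O(\zeta d^{-3})$. The term $\xi_v\Phi$ contributes $O(\zeta d^{-3+\varepsilon})$. Finally, the modifications near $X$ change the value at $v$ by $O(\zeta d^{-3+\varepsilon})$. This proves (19). ∎

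### 3.5. Moving and fusing spins

Reversing the signs across a lattice path from $x$ to $x'$ changes $s$ to $s'$ and $\mathcal D$ to $\mathcal D+V$. We take paths close to the straight segment. In the plane, starting from $s\equiv1$, define
$$
g(x'-x)=\det(1+V\Phi)^{1/2}.
$$
The determinant is nonnegative, being a limit of ratios $Z_{s'}^2/Z_s^2$ on large tori by (19). It is also nonzero. Otherwise $\mathcal D+V$ would have a nonzero solution of order $1/|z|$, which (12) excludes.

**Lemma 6.** *(a) Let $s$ have separation at least $d\ge d_0$, with $x\in X(s)$, $|X(s)|\le4$ and $|x-x'|\le d/100$. Then $W_{s'}\asymp W_s$ and*
$$
Z_{s'}/Z_s=(W_{s'}/W_s)\big(1+O(d^{-2+\varepsilon})\big).\tag{21}
$$

*(b) Let $s$ be nontrivial, with $Y=X(s)$ and $|Y|\le2$. Let $Y\cup\{x\}$ have separation at least $d\ge d_0$, where $x\notin Y$. Put $r=|x-x'|>0$ and $\zeta=(L/d)^{\varepsilon}$, and assume $\zeta r\le c_*d$. Then*
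$$
Z_{s'}/Z_s=g(x'-x)\,r^{1/4}\,(W_{s'}/W_s)\big(1+O(\zeta r^{-1+\varepsilon}/d)\big),\tag{22}
$$
$$
r^{1/4}W_{s'}/W_s=1+O(\zeta r/d).\tag{23}
$$
*The statements about $W$ alone hold for arbitrary continuum positions.*

*Proof.* **A determinant identity.** Consider two admissible systems whose signs agree on a disc of radius $10R$. Let $G$ and $G'$ be their Green functions. Let $V$ be supported in the concentric disc of radius $R$, and let $G^V$ be the Green function of the modified first system, also assumed admissible. Put $H_1=G^V-G$ and $H_2=G'-G$, and use a cutoff $\xi$ at scale $R$.

With $\Theta=(1+VG)^{-1}V$ we have $H_1=-G\Theta G$. On the disc, $\mathcal DH_2=H_2\mathcal D=0$. Therefore $\xi H_2\xi=-GCH_2CG$, and
$$
\frac{\det(1+VG')}{\det(1+VG)}=\det(1+\Theta\,\xi H_2\xi)=\det(1+H_1CH_2C).\tag{24}
$$
Only the kernels on the annulus with radii $2R$ and $5R$ enter the last expression.

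**Its continuum limit.** In both applications below, Lemma 5 gives on this annulus
$$
\begin{aligned}
H_1&=(\mathcal L\otimes\mathcal L)h_1+O(R^{-3+\varepsilon}),&|h_1|&\lesssim1/R,\\
H_2&=(\mathcal L\otimes\mathcal L)h_2+O(\gamma R^{-3+\varepsilon}),&|h_2|&\lesssim\gamma/R,
\end{aligned}
$$
for some $\gamma\lesssim1$. Here $h_1,h_2$ are the differences of the corresponding kernels $\psi$. They are holomorphic in both variables, since the poles cancel.

By Hadamard's inequality, $\det(1+K)$ is Lipschitz on bounded sets in the norm $\sum_a\sup_{a'}|K_{aa'}|$. The operator $C$ has entries $O(1/R)$ on $O(R^2)$ vertices. Dropping the errors in $H_1,H_2$ therefore changes (24) by $O(\gamma R^{-2+\varepsilon})$.

Expand $h_1,h_2$ in a real basis $f_a$ of Laurent monomials, normalised to supremum one on the annulus of (15). The coefficients are absolutely summable, with sums $O(1/R)$ and $O(\gamma/R)$. The determinant becomes $\det(1+h_1Nh_2N)$, where $N_{aa'}=\{\mathcal Lf_a,C\mathcal Lf_{a'}\}$. Replacing $N$ by the leading term of (15), we find that (24) equals
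$$
\Delta+O(\gamma R^{-2+\varepsilon}),\qquad\Delta=1+O(\gamma).
$$
The number $\Delta$ is built from the kernels $b\psi$ and from residues. So it is independent of the couplings, invariant under dilations, and continuous in the data. We may evaluate it by approximating the same continuum data with isotropic square lattices of vanishing mesh and applying (9).

**Part (a).** Take $R=d/100$ and centre the disc at $(x+x')/2$. The first system is $s$. The second is the point reflection of $s'$ about the centre, which agrees with $s$ on the disc up to gauge. Modifying it by $V$ gives, up to gauge, the reflection of $s$. Hence (24) equals $(Z_s/Z_{s'})^4$, with $\gamma=1$, and (9) gives $\Delta=(W_s/W_{s'})^4$. Exchanging $s$ and $s'$ shows that $1/\Delta$ is bounded too. This proves (21).

**Part (b).** Suppose first that $r\ge d_0$, and take $R=r$. The first system is a nontrivial sector $s_0$ without branch points, on a torus of size $L_0\ge L$. The second is $s$. Lemma 5, used with separation $r$ for $G^V$ and $d$ for $G'$, gives $\gamma=\zeta r/d$. The left side of (24) is $(Z_{s'}Z_{s_0}/Z_sZ_{s_0'})^2$, and $\Delta$ is the same expression in the $W$'s.

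Let $L_0\to\infty$. Then $Z_{s_0'}/Z_{s_0}\to g(x'-x)$ by (19), and $W_{s_0'}/W_{s_0}\to r^{-1/4}$ by (4). This gives (22) and (23). The statements about $W$ extend to all positions by dilation and continuity.

For $r<d_0$ the rank of $V$ is bounded, and (19) gives $\det(1+VG')=g(x'-x)^2+O(\zeta/d)$. Since $g>0$, equation (22) follows from (23). ∎

### 3.6. Spin correlations

Let $|x|\le|x'|\le2|x|$ with $|x|$ large. Take a nontrivial sector without branch points on a torus whose size is a large fixed multiple of $|x|$. Apply (22) to the pairs $\{0,x\}$ and $\{0,x'\}$, and connect them by a bounded number of moves (21). This gives
$$
\frac{g(x')|x'|^{1/4}}{g(x)|x|^{1/4}}=1+O(|x|^{-2+\varepsilon}).
$$
Multiplying over dyadic scales proves (5) for the function $g$ of §3.5, with some $A>0$.

On a given torus, put $Q(s)=Z_s/(A^nW_s)$ for nontrivial $s$ with $2n\le4$ branch points. Any two such fields with separation $\gtrsim L$ are connected by boundedly many moves and fusions at scale $L$. All sectors are reached, because carrying a branch point around the torus changes the sector. By Lemma 6 and (5), their values of $Q$ agree up to a factor $1+O(L^{-2+\varepsilon})$. The trivial sector has $Z_s=W_s=0$, and $W(\emptyset)=1$. So this common value is $Z$, to the same accuracy.

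Now let $X$ have separation $d\ge d_0$. Choose a period parallelogram whose sides are at distance $\gtrsim L$ from $X$. Order the points by their orthogonal projections on $e_1$, and translate the $j$-th point by $jte_1$, for integers $0\le t\le c_*L$. The separation at time $t$ is $\gtrsim d+t$. This motion takes boundedly many moves on each dyadic scale, so the errors in (21) form a geometric series. Hence, in every sector,
$$
Z_s/Z=A^nW_s(X)\big(1+O(d^{-2+\varepsilon})\big).\tag{25}
$$

From now on $n=1$ or $2$. Let $x,x'$ be a closest pair in $X$, at distance $r$. Let $Y$ consist of the remaining points, and let $d$ be the separation of $Y\cup\{x\}$. Thus $r\lesssim d$, and $d\asymp L$ if $n=1$. Put $\Psi(X)=r^{1/4}W(X)$. We claim that for $r>0$ and $d\ge L^{1/4}$,
$$
\langle S_X\rangle=A^{n-1}g(x'-x)\,\Psi(X)\Big(1+O\Big(\frac{L^\varepsilon}{rd}\Big)\Big).\tag{26}
$$

If $\zeta r>c_*d$, this follows from (25) and (5). Otherwise combine (22) with (25) for $Y$, and sum over sectors. This omits only the sector obtained from the trivial one when $n=1$.

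For that sector, (4) gives $W_s\lesssim(r/L)W$. If $r\ge d_0$, then (25) and (5) give the required error. If $r<d_0$, move $x'$ to a distance of order $d_0$ from $x$, obtaining an admissible field $\tilde s$. By the last claim of Lemma 5, $Z_s^2/Z_{\tilde s}^2=\det(1+VG)=O(1)$. Thus $Z_s/Z=O(1/L)$, and (26) is proved.

In particular, $g(x)=\lim\langle S_0S_x\rangle$.

### 3.7. Moments of the magnetisation

We first bound the derivatives of $\Psi$. By (4), the two-point function $W$ is comparable to the distance to the power $-1/4$. The Lebowitz inequality [19] and (9) bound the four-point function by the sum over pairings of products of two-point functions. Since $r$ is the smallest distance, this gives $\Psi(X)\lesssim W(Y)$. Together with (23), and (4) for $n=1$, we get
$$
|\Psi(X)-W(Y)|\lesssim\min(1,\zeta r/d)\,W(Y).
$$

Each $W_\nu^2$ is locally a sum of squared moduli of holomorphic functions. By Lemma 6(a), it varies by bounded factors when the points move by $c_*r$. Cauchy's estimates therefore give $|\nabla^k\Psi|\lesssim_k r^{-k}W(Y)$, and likewise $|\nabla^kW(Y)|\lesssim_k d^{-k}W(Y)$. Apply the Landau–Kolmogorov interpolation inequality to $\Psi-W(Y)$, with $k$ large. For $r\ge d_0$ it yields
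$$
|\nabla\Psi|\lesssim\frac{L^\varepsilon}{d}W(Y),\qquad|\nabla^2\Psi|\lesssim\frac{L^\varepsilon}{rd}W(Y).\tag{27}
$$

For an ordered tuple $X$ of $2n$ sites, let $\overline W(X)$ be the mean of $W$ over the unit cells centred at these sites. Then $\sum_XA^n\overline W(X)=m_{2n}$ exactly. Put $\beta=g-A\bar g$, with $g(0)=1$. By (5), $\beta(x)=O(|x|^{-9/4+\varepsilon})$, so $B=\sum\beta$ converges absolutely.

For $d\ge L^{1/4}$ we claim
$$
\langle S_X\rangle-A^n\overline W(X)=A^{n-1}\beta(x'-x)W(Y)+O\Big(\frac{L^\varepsilon\,W(Y)}{(1+r)^{5/4}\,d}\Big).\tag{28}
$$
For $r\ge d_0$, Taylor's formula and the central symmetry of the cells give
$$
\overline W(X)=\bar g(x'-x)\Psi(X)+O\big(r^{-5/4}\sup|\nabla\Psi|+r^{-1/4}\sup|\nabla^2\Psi|\big).
$$
Now use (26), (27) and the bound on $\Psi-W(Y)$. For $r<d_0$, we have $\Psi=W(Y)(1+O(L^\varepsilon/d))$ throughout the cells. The claim then follows from (26) or, if $r=0$, from $S_X=S_Y$ and (25).

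For $n=1$, sum (28) over $x$ and $x'$. The main term gives $L^2(B+O(L^{-1/4+\varepsilon}))$, and the error gives $O(L^{7/4+\varepsilon})$. This is the first line of (6).

For $n=2$, there are $O(L^5)$ tuples with $d<L^{1/4}$. They contribute $O(L^5)$, since $\langle S_X\rangle$ and $\overline W$ are bounded. Sort the other tuples by the six possible positions of the closest pair, breaking ties by a fixed rule.

For fixed $x$ and $Y$, the point $x'$ ranges over a set that contains a disc of radius $c_*d$ about $x$ and lies in a disc of radius $O(d)$. Summing (28) over $x'$ therefore gives
$$
A\,W(Y)\big(B+O(L^\varepsilon d^{-1/4})\big).
$$
The error sums to $O(L^{11/2+\varepsilon})$, because $\sum_{x,Y}d^{-1/4}W(Y)\lesssim L^{11/2}$.

In the main term, the condition $d\ge L^{1/4}$ can be relaxed to the distinctness of the two points of $Y$, at a cost $O(L^{9/2})$. The midpoint rule gives $\sum_YAW(Y)=m_2+O(L^2)$. The six positions thus contribute $6BL^2m_2+O(L^{9/2})$. This proves the second line of (6), and (7) follows by division. ∎

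In summary, through order $L^{-7/4}$ the couplings enter the critical Binder cumulant in two ways. They fix the effective shape $\tau$, which determines the limit, and the bulk ratio $B/A$, which sets the scale of the correction. All further corrections are $O(L^{-2+\varepsilon})$.
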